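\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{The exact decay of correlations of the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Airy process, covariance, KPZ universality, mixing, Painlev\'e II, Tracy-Widom law}
\subjclass[2020]{Primary: 60K35; Secondary: 60G10, 47B35, 82C22.}

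\begin{document}

\begin{abstract}
\normalsize
We study the long range correlations of the Airy$_1$ process, the limiting profile of KPZ growth
from a flat substrate. Its covariance has been known to leading logarithmic order.

We prove that the covariance at distance $u$ is asymptotic to an explicit constant times
$u^{-81/16}\exp\{-\frac43u^3+\frac43(2u)^{3/2}-4(2u)^{3/4}\}$. We find the leading correction to
independence in the two-point law in terms of Painlev\'e II. We also show that the strong mixing and
absolute regularity coefficients both equal $\exp\{-(\frac43+o(1))u^3\}$.

The proofs start from a kernel factorization resembling the one that Quastel and Rahman used for the TASEP shock.
The error term of the factorization carries the correlations, and we evaluate it by scattering theory.
\end{abstract}

\maketitle

\section{Introduction}

The Airy$_1$ process $\A_1$ is a stationary process with continuous paths. It describes the large time
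fluctuations of a one-dimensional interface in the Kardar-Parisi-Zhang (KPZ) class that is initially flat.
It was found in \cite{Sas, BFPS} as the scaling limit of the totally asymmetric simple exclusion
process (TASEP) with periodic initial data.

Its laws are Fredholm determinants. For $t\in\R$, let $B_t$ be the kernel
\begin{equation}\label{eqn:B}
B_t(x,y)=e^{\frac23t^3+t(x+y)}\Ai(x+y+t^2)
=\int_{\gamma+\ii\R}\frac{dw}{2\pi\ii}\,e^{\frac13w^3+tw^2-w(x+y)},\qquad \gamma>-t,
\end{equation}
and write $B=B_0$. The one-point law is \cite{FS}
$$F(s)=\pr{\A_1(0)\le s}=\det(I-B)_{L^2(s,\infty)}=F_1(2s),$$
where $F_1$ is the GOE Tracy-Widom distribution function. For $u>0$, put $D_u=e^{u\partial^2}-B_u$,
where $e^{u\partial^2}$ is the heat kernel. The two-point law is the Fredholm series \cite{BFPS, QRe}
\begin{equation}\label{eqn:two}
\pr{\A_1(0)\le s_1,\ \A_1(u)\le s_2}
=\det\begin{pmatrix}I-B&D_u\\-B_{-u}&I-B\end{pmatrix}_{L^2(s_1,\infty)\oplus L^2(s_2,\infty)}.
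\end{equation}

A basic question about a stationary process is how its values at distant points decouple. Here this means
finding the large $u$ behaviour of the covariance and of
$$\Delta_u(s_1,s_2)=\pr{\A_1(0)\le s_1,\ \A_1(u)\le s_2}-F(s_1)F(s_2).$$
For the Airy$_2$ process, which governs curved interfaces, the corresponding expansions were found in
\cite{AvM, W}. The lack of such an analysis for $\A_1$ was pointed out in \cite{F}. The best result we know of
is due to Basu, Busani and Ferrari \cite{BBF}: for large $u$,
\begin{equation}\label{eqn:BBF}
e^{-\frac43u^3-Cu\log u}\le\Cov\big(\A_1(0),\A_1(u)\big)\le e^{-\frac43u^3+Cu^2}.
\end{equation}

\subsection{The covariance}
Our main result determines the covariance up to a factor that tends to one.

\begin{thm}\label{thm:1}
As $u\to\infty$,
$$\Cov\big(\A_1(0),\A_1(u)\big)=\frac{\kappa}{(2u)^{81/16}}\,
\exp\Big\{-\frac43u^3+\frac43(2u)^{3/2}-4(2u)^{3/4}\Big\}\big(1+O(u^{-3/4})\big),$$
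where $\kappa=2^{-67/12}\,e^{9/2+\zeta'(-1)}$ and $\zeta$ is the Riemann zeta function.
\end{thm}

\subsection{The two-point law at large distance}
Let $q$ be the Hastings-McLeod solution of Painlev\'e II, that is, $q''=tq+2q^3$ with $q(t)\sim\Ai(t)$ as
$t\to+\infty$. Define
\begin{equation}\label{eqn:phi}
\phi(s)=\big(s+q(2s)^2-q'(2s)\big)\exp\Big\{-\int_{2s}^\infty q(t)\,dt\Big\}.
\end{equation}
We will see that $\phi$ is positive and increasing.

\begin{thm}\label{thm:2}
Fix $L>0$. As $u\to\infty$, uniformly over $s_1,s_2\in[-L\sqrt u,\,L]$,
$$\frac{\Delta_u(s_1,s_2)}{F(s_1)F(s_2)}=\frac{\phi(s_1)\phi(s_2)}{16\pi u^4}\,
\exp\Big\{-\frac43u^3-2u(s_1+s_2)+\frac{(s_1-s_2)^2}{4u}\Big\}\big(1+O(\delta)\big),$$
where $\delta=(1+|s_1|^{1/2}+|s_2|^{1/2})/u$.
\end{thm}

For fixed levels this is the flat analogue of the leading term in Widom's expansion \cite{W}.
Theorem \ref{thm:1} needs the uniformity, because the covariance comes from levels close to $-\sqrt{2u}$.

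\subsection{The rate of mixing}
The constant $4/3$ also governs the dependence between two entire half-lines. Let $\alpha(u)$ be the supremum of
$|\pr{E\cap E'}-\pr{E}\pr{E'}|$ over events $E$ determined by $\A_1|_{(-\infty,0]}$ and $E'$ determined by
$\A_1|_{[u,\infty)}$. Let $\beta(u)\ge\alpha(u)$ be the total variation distance between the joint law of these
two restrictions and the product of their laws.

\begin{thm}\label{thm:3}
$\displaystyle \lim_{u\to\infty}u^{-3}\log\alpha(u)=\lim_{u\to\infty}u^{-3}\log\beta(u)=-\frac43.$
\end{thm}

This statement is only on the logarithmic scale. We do not find the lower order terms of $\alpha$ or $\beta$.

\paragraph{\textbf{A remark on the form of Theorem \ref{thm:1}}}
Let $\mathcal T$ be the maximizer of the Airy$_2$ process minus $x^2$, which is the endpoint of a point-to-line
geodesic. Bothner and Liechty \cite{BL} prove that $\pr{|\mathcal T|>t}$ is asymptotic to a constant times
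$t^{-145/32}\exp\{-\frac43(t^3-2t^{3/2}+3t^{3/4})\}$. Comparing with Theorem \ref{thm:1} gives, for a constant $c>0$,
$$\Cov\big(\A_1(0),\A_1(u)\big)\sim c\,u^4\,\pr{|\mathcal T|>2^{-1/3}u}^2 .$$
In the units of $\mathcal T$, the number $2^{-1/3}u$ is half the distance between the two points. So the picture in which two
geodesics each travel halfway in order to meet is accurate up to a power of $u$.

\subsection{An overview of the proof}
Quastel and Rahman \cite{QRa} obtain a product of two GOE Tracy-Widom laws at the TASEP shock by writing the
operator in their determinant as a product of two GOE operators plus an error. The two factors carry different
conjugations, so the product has no limit, but each conjugation can be removed inside its own determinant.

The two-point law of $\A_1$ has the same structure. Let $\chi_s$ be the projection onto $L^2(s,\infty)$, and let
$M=e^{u\partial^2}$. The path integral form of \eqref{eqn:two} in \cite{QRe} is the determinant of
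$I-B+(I-\chi_{s_1})M(I-\chi_{s_2})M^{-1}B$, which formally equals
$$(I-\chi_{s_1}B)\cdot(I-M\chi_{s_2}BM^{-1})+\mathrm{Err}_u,\qquad \mathrm{Err}_u=\chi_{s_1}D_u\chi_{s_2}B_{-u}.$$
At the shock it is enough to show that the error is negligible. Here the error is the quantity to be computed.
Lemma \ref{lem:factor} makes the factorization rigorous and reduces $\Delta_u$ to a single trace.

That trace contains the inverses of both GOE factors. At level $s\ll0$, such an inverse sends the constant function
to a function of size $e^{\frac43|s|^{3/2}}$ at the point $s$, whereas the answer involves
$\phi(s)\approx e^{-\frac43|s|^{3/2}}$. When $|s|$ is of order $\sqrt u$ this cancellation is beyond every power of $u$,
so one cannot simply expand the kernels.

We obtain the cancellation from the reflection form of the GOE operator, which is also central to \cite{QRa}.
Namely, $B=S^*RS$ with $S=e^{\partial^3/6}$ and $Rf(x)=f(-x)$. It shows that $D_u$ only involves functions with $Bf=-f$.
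The inverse of a GOE factor turns exponentials into solutions of a Schr\"odinger equation, and Lemma \ref{lem:reflect}
shows that $Bf=-f$ selects the solutions that stay bounded at $-\infty$. This leads to Theorems \ref{thm:1} and \ref{thm:2}
and to the lower bound in Theorem \ref{thm:3}. The upper bound in Theorem \ref{thm:3} uses the variational description of $\A_1$.

\subsection{Review of literature}
Superexponential decay of the covariance was observed numerically in \cite{BFP}. The lower bound in \eqref{eqn:BBF} is
proved in \cite{BBF} through last passage percolation. The upper bound there starts, as we do, from Hoeffding's identity
and divides the two marginal determinants out of \eqref{eqn:two}. What we add is the evaluation of the remaining determinant
at the levels that matter. Covariances of KPZ heights have recently been related to coalescence of geodesics in \cite{GQX, Z},
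and \eqref{eqn:BBF} is an input to the extreme value theory in \cite{CP2}.

Strong mixing of $\A_1$ appears in \cite{BB}, and \cite{CP} gives $\alpha(u)\le Ce^{-cu^3}$ for some $c>0$. A bound of the same
form for the directed landscape is in \cite{HP}. Our Lemma \ref{lem:sheet} is a version of these bounds, which we then
improve to the exact constant. The way we count the cost of two paths that share part of their route follows the large
deviation picture of \cite{DDV}.

The operator $T$ of Section \ref{sec:T} is the classical Marchenko transformation operator \cite{Mar}. Its use for
random matrix determinants goes back to Dyson \cite{Dy}. The combination of Painlev\'e functions in \eqref{eqn:phi} also
occurs in the Baik-Rains distribution \cite{BR}.

\section{The error operator}

Throughout, $C$ and $c$ are positive constants that may change from line to line, $s_\pm=\max\{\pm s,0\}$,
and $u$ is large. The pairing $\langle f,g\rangle_s=\int_s^\infty fg$ is bilinear. We use the standard facts about trace norms and
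Fredholm determinants from \cite{Simon}.

\subsection{One-point functions}
By \cite{TW}, $\log F_1(t)=-\frac12\int_t^\infty\big(q(x)+(x-t)q(x)^2\big)dx$. Define
$$p=\frac{F'}{F},\qquad V(s)=-2p'(s)=4\big(q(2s)^2-q'(2s)\big),\qquad \psi(s)=\exp\Big\{\int_{2s}^\infty q\Big\}.$$
It is known that $q>0$ and $q'<0$ \cite{HM}, and that $q(t)=\sqrt{|t|/2}\,(1+O(|t|^{-3}))$ and $q'(t)=O(|t|^{-1/2})$ as
$t\to-\infty$ \cite{DZ}. Hence $V>0$, $\int_s^\infty V=2p(s)$, and
\begin{equation}\label{eqn:V}
V(s)=4|s|+O(|s|^{-1/2}),\qquad p(s)=s^2+O(|s|^{1/2})\qquad\text{as } s\to-\infty.
\end{equation}
The tail asymptotics of \cite{BBD} state that, as $r\to\infty$ and up to factors $1+O(r^{-3/2})$,
\begin{equation}\label{eqn:tails}
F(-r)\sim2^{-7/24}e^{\zeta'(-1)/2}\,r^{-1/16}e^{-\frac13r^3-\frac23r^{3/2}},\qquad
\psi(-r)\sim\sqrt2\,e^{\frac43r^{3/2}}.
\end{equation}

Differentiation gives $\psi''=V\psi$, and Painlev\'e II gives $(\phi/\psi)'=\psi^{-2}$. Therefore
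$\phi(s)=\psi(s)\int_{-\infty}^s\psi^{-2}>0$ and $\phi''=V\phi$. As $s\to+\infty$ we have $\psi(s)\to1$ and $\phi(s)-s\to0$.
Since $(\psi^{-2})'=4q(2s)\psi^{-2}$, an integration by parts shows that
\begin{equation}\label{eqn:phitail}
\phi(-r)=2^{-5/2}\,r^{-1/2}e^{-\frac43r^{3/2}}\big(1+O(r^{-3/2})\big).
\end{equation}
The function $\phi$ is strictly convex and vanishes at $-\infty$, so $\phi'>0$. Also,
$\phi'/\phi=(\phi\psi)^{-1}-2q(2s)$ is asymptotic to $2|s|^{1/2}$ at $-\infty$. Consequently,
\begin{equation}\label{eqn:logder}
0<\frac{\phi'(s)}{\phi(s)}\le C(1+\sqrt{s_-})\quad(s\in\R),\qquad
\int_{-\infty}^s\phi\le\frac{C\phi(s)}{\sqrt{1+|s|}}\quad(s\le0).
\end{equation}

\subsection{The factorization}
Put $e_w(x)=e^{-wx}$ and $\sigma_k(x)=\sin(kx+k^3/6)$. In Fourier terms, $B$ sends $e^{\ii(kx+k^3/6)}$ to its complex
conjugate. So $B$ is a self-adjoint involution of $L^2(\R)$, and $Bf=-f$ whenever $f=\int a(k)\sigma_k\,dk$ with $a\in C_c^\infty(\R)$.
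Taking $\gamma=0$ in \eqref{eqn:B} gives $D_u=e^{u\partial^2}(I-B)$ and
\begin{equation}\label{eqn:D}
D_u(x,y)=\frac1\pi\int_\R e^{-uk^2}\sigma_k(x)\sigma_k(y)\,dk,\qquad \|D_u\|_{\rm op}\le2 .
\end{equation}
For $B_{-u}$ we take $\gamma=2u$. On that line,
\begin{equation}\label{eqn:saddle}
\tfrac13w^3-uw^2=-\tfrac43u^3-u\theta^2-\tfrac{\ii}3\theta^3\qquad\text{for } w=2u+\ii\theta .
\end{equation}

The operator $I-\chi_sB\chi_s$ on $L^2(s,\infty)$ is non-negative, and it is invertible because $F(s)>0$. Denote its inverse by
$G_s=I+\Gamma_s$. The formula $\Gamma_s=B+B\chi_sG_s\chi_sB$ shows that the kernel $\Gamma_s(x,y)$ is symmetric and
smooth in $(s,x,y)$. For $s$ bounded below, the kernel and its derivatives decay faster than any exponential on $x,y\ge s$. Define
$$N=N_u(s_1,s_2)=G_{s_1}\chi_{s_1}D_u\chi_{s_2}\,G_{s_2}\chi_{s_2}B_{-u}\chi_{s_1}.$$

\begin{lem}[Factorization lemma]\label{lem:factor}
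The probability \eqref{eqn:two} equals $F(s_1)F(s_2)\det(I+N)$. Uniformly over $s_1,s_2\ge-3u$,
\begin{equation}\label{eqn:rem}
\big|\Delta_u(s_1,s_2)-F(s_1)F(s_2)\tr N\big|\le\exp\Big\{-\frac83u^3-4u(s_1+s_2)+Cu^{7/4}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{eqn:B} writes $\chi_{s_2}B_{-u}\chi_{s_1}$ as an integral of rank one operators. By \eqref{eqn:saddle},
$$\|\chi_{s_2}B_{-u}\chi_{s_1}\|_{\rm tr}\le\eps:=e^{-\frac43u^3-2u(s_1+s_2)}.$$
In particular $N$ is trace class.

Conjugate the matrix in \eqref{eqn:two} by $\mathrm{diag}(e^{-2x},e^{-x})$. This leaves the Fredholm series unchanged. Each of
the four kernels becomes the restriction of a Schwartz function, so it is trace class. For the heat kernel this is seen by writing
$e^{-2x+y}=e^{-(x+y)/2}e^{-3(x-y)/2}$. Now factor out the two diagonal blocks and take a Schur complement. The result is the
product of the determinants of conjugates of $I-\chi_{s_1}B\chi_{s_1}$, $I-\chi_{s_2}B\chi_{s_2}$ and $I+N$. Each conjugation cancels
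in its own Fredholm series. This proves the first claim.

Next, $\det(I+N)=\sum_{n\ge0}\tr\wedge^nN$. Let $\lambda_j$ be the eigenvalues of $\chi_sB\chi_s$. The self-adjoint operator
$F(s)\wedge^nG_s$ has eigenvalues $\prod_{j\notin J}(1-\lambda_j)$ with $|J|=n$. So its norm is at most $e^{b(s)}$, where
$b(s)=\|\chi_sB\chi_s\|_{\rm tr}$. Together with \eqref{eqn:D} this gives
$$F(s_1)F(s_2)\,|\tr\wedge^nN|\le e^{b(s_1)+b(s_2)}\,\frac{(2\eps)^n}{n!}.$$
To bound $b(s)$, cut $(s,\infty)$ into the intervals $I_j=(s+j,s+j+1)$. The operator $\mathbf 1_{I_j}B\chi_s$ is a map into the
Sobolev space $H^1(I_j)$ followed by the embedding into $L^2(I_j)$, and both are Hilbert-Schmidt. Since
$\Ai(x)^2+\Ai'(x)^2=O(|x|^{1/2})$ at $-\infty$,
$$b(s)\le C\sum_{j\ge0}\Big(\int_{2s+j}^\infty\Ai^2+(\Ai')^2\Big)^{1/2}\le C(1+s_-)^{7/4}.$$
Finally, $\eps\le1$ when $s_1,s_2\ge-3u$ and $u\ge9$. Summing over $n\ge2$ yields \eqref{eqn:rem}.
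\end{proof}

\subsection{The transformation operator}\label{sec:T}
For a smooth function $f$ whose derivatives of all orders grow at most exponentially, define
$$Tf(s)=(G_sf)(s)=f(s)+\int_s^\infty\Gamma_s(s,y)f(y)\,dy .$$

\begin{lem}\label{lem:T}
Let $f$ and $g$ be such functions, with $fg$ integrable at $+\infty$ in the second identity. Then
$$(Tf)''=V\,Tf+T(f'')\qquad\text{and}\qquad\langle f,G_sg\rangle_s=\int_s^\infty Tf(r)\,Tg(r)\,dr .$$
\end{lem}

\begin{proof}
The resolvent equation reads
\begin{equation}\label{eqn:res}
\Gamma_s(x,y)=\Ai(x+y)+\int_s^\infty\Gamma_s(x,z)\Ai(z+y)\,dz .
\end{equation}
Put $K(s,y)=\Gamma_s(s,y)$ and $\Box K=\partial_s^2K-\partial_y^2K$. The formula for the derivative of a Fredholm determinant in
an endpoint gives $K(s,s)=p(s)$. Differentiating twice and integrating by parts twice,
\begin{equation}\label{eqn:box}
\frac{d^2}{ds^2}\int_s^\infty K(s,z)f(z)\,dz-\int_s^\infty K(s,z)f''(z)\,dz=\int_s^\infty\Box K(s,z)f(z)\,dz+V(s)f(s).
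\end{equation}
Set $x=s$ in \eqref{eqn:res}, apply $\Box$, and use \eqref{eqn:box} with $f=\Ai(\cdot+y)$. This shows that
$(I-\chi_sB\chi_s)\Box K(s,\cdot)=V(s)\Ai(s+\cdot)$. Hence $\Box K=VK$, and \eqref{eqn:box} becomes the first identity.

Differentiating \eqref{eqn:res} in $s$ gives $\partial_s\Gamma_s(x,y)=-\Gamma_s(x,s)\Gamma_s(s,y)$. It follows that
$\partial_s\langle f,G_sg\rangle_s=-Tf(s)\,Tg(s)$. The pairing vanishes as $s\to\infty$, so the second identity follows.
\end{proof}

Set $\Psi(s,w)=Te_w(s)$ and $\Phi(s,k)=T\sigma_k(s)$. With primes denoting derivatives in $s$,
$$\Psi''=(V+w^2)\Psi\qquad\text{and}\qquad\Phi''=(V-k^2)\Phi .$$
Also, $T$ maps the function $x\mapsto x$ to $\phi$. Indeed, the image solves $f''=Vf$, so it is a combination of $\phi$ and $\psi$,
and it equals $s+o(1)$ at $+\infty$.

\section{Scattering estimates: proof of Theorem \ref{thm:2}}

We estimate $\Psi$ and $\Phi$ in turn, and then express $\tr N$ through them.

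\begin{lem}\label{lem:jost}
Let $\mu(s,w)=e^{ws}\Psi(s,w)$. If $\Re w\ge0$ and $w\neq 0$, then
$$|\mu(s,w)|\le\min\big\{\psi(s),\,e^{2p(s)/|w|}\big\}.$$
In particular, $|\Phi(s,k)|\le\psi(s)$ for real $k$. For fixed $L$, uniformly over $s\ge-L\sqrt u$ and $\theta\in\R$,
$$\mu(s,2u+\ii\theta)=e^{p(s)/2u}+O\big(u^{-3/2}+|\theta|/u\big).$$
\end{lem}

\begin{proof}
We have $\mu''-2w\mu'=V\mu$, with $\mu\to1$ and $\mu'\to0$ at $+\infty$. Hence
\begin{equation}\label{eqn:volterra}
\mu(s,w)=1+\int_s^\infty\frac{1-e^{-2w(y-s)}}{2w}\,V(y)\mu(y,w)\,dy .
\end{equation}
The function $\psi$ solves the same equation with the fraction replaced by $y-s$. The fraction has modulus at most
$\min\{y-s,1/|w|\}$, and $V>0$. Iterating \eqref{eqn:volterra} gives both upper bounds. The bound on $\Phi$ follows from
$\Phi(s,k)=\Im\big(e^{\ii k^3/6}\Psi(s,-\ii k)\big)$.

On $[-L\sqrt u,\infty)$ we have $V=O(\sqrt u)$ and $p=O(u)$, so $\mu=O(1)$ for $w=2u+\ii\theta$. Dropping the exponential from
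\eqref{eqn:volterra} costs $O(u^{-3/2})$, and replacing $1/2w$ by $1/4u$ costs $O(|\theta|/u)$. Up to these errors,
$\mu=1+\frac1{4u}\int_s^\infty V\mu$. This last equation has the solution $e^{p/2u}$, and Gronwall's inequality finishes the proof.
\end{proof}

The bound $|\Phi|\le\psi$ is far from the truth at negative levels. The next lemma is the source of the cancellation.

\begin{lem}[Decay lemma]\label{lem:reflect}
Let $k\ne0$ be real, and suppose that $\inf_{s\le s_0}V(s)>k^2$. Then $|\Phi(\cdot,k)|$ is positive, non-decreasing and convex on $(-\infty,s_0]$.
\end{lem}

\begin{proof}
Let $f=\int a(k')\sigma_{k'}\,dk'$ with $a\in C_c^\infty(\R)$ real. Then $f$ is a Schwartz function in the range of the
orthogonal projection $P=(I-B)/2$. Taking the supremum over real $g\in L^2(s,\infty)$, with inner products in $L^2(\R)$,
$$\langle f,G_sf\rangle_s=\sup_g\big\{2\langle f,g\rangle-\langle g,(I-B)g\rangle\big\}
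=\sup_g\big\{2\langle f,Pg\rangle-2\|Pg\|^2\big\}\le\tfrac12\|f\|^2 .$$
The bound does not depend on $s$. By Lemma \ref{lem:T}, the function $Tf=\int a(k')\Phi(\cdot,k')\,dk'$ lies in $L^2(\R)$.

Suppose that $\Phi(s_*,k)\Phi'(s_*,k)<0$ for some $s_*\le s_0$, say with $\Phi(s_*,k)>0$. For all $k'$ near $k$ we then have
$\Phi(s_*,k')>0>\Phi'(s_*,k')$, and $V>(k')^2$ on $(-\infty,s_*]$. The differential equation makes $\Phi(\cdot,k')$ convex there as
long as it is positive. So $\Phi(s,k')\ge\Phi(s_*,k')$ for all $s\le s_*$. Choose a non-zero $a\ge0$ supported near $k$. Then
$Tf\ge Tf(s_*)>0$ on $(-\infty,s_*]$, which contradicts $Tf\in L^2(\R)$.

Thus $\Phi^2$ is non-decreasing on $(-\infty,s_0]$. A zero there would force $\Phi$ to vanish on a half-line, and hence
everywhere. This is impossible because $\Phi-\sigma_k\to0$ at $+\infty$. Convexity follows from the equation.
\end{proof}

\begin{lem}\label{lem:Phi}
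Let $\omega(s)=1+\sqrt{s_-}+s_+^2$. For all real $s$ and $k$,
$$|\Phi(s,k)-k\phi(s)|\le C|k|^3\,\omega(s)\,\phi(s)\,e^{Ck^2\sqrt{s_-}}.$$
\end{lem}

\begin{proof}
The function $\Phi-k\phi$ is the image under $T$ of $\sigma_k(y)-ky$, which is at most $|k|^3(1+y)^3$ in modulus for $y\ge0$.
So $|\Phi-k\phi|\le C|k|^3(1+s)^3$ for $s\ge0$. As $\phi(s)\ge c(1+s)$ there, this settles the case $s\ge0$.

Let $s\le0$, $k\ne0$ and $\xi=\Phi/\phi$. By \eqref{eqn:V} there is a $v>0$ such that $V(s)\ge v(1+|s|)$ for $s\le0$.
Put $s_k=0$ if $k^2<v$, and $s_k=-k^2/v$ otherwise. Lemma \ref{lem:reflect} applies on $(-\infty,s_k]$. It shows that $\Phi$ and $\Phi'$
are bounded there, so the Wronskian $\phi'\Phi-\phi\Phi'$ vanishes at $-\infty$. The derivative of the Wronskian is $k^2\phi\Phi$.
Hence, for $s\le s_k$,
$$-\frac{\xi'(s)}{\xi(s)}=k^2\int_{-\infty}^s\frac{\phi(r)\Phi(r,k)}{\phi(s)\Phi(s,k)}\,dr\ \in\ \Big[0,\ \frac{Ck^2}{\sqrt{1+|s|}}\Big],$$
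by the monotonicity of $|\Phi|$ and \eqref{eqn:logder}. Integrating,
\begin{equation}\label{eqn:xi}
1\le\xi(s)/\xi(s_k)\le e^{Ck^2\sqrt{|s|}}\qquad\text{for } s\le s_k .
\end{equation}
If $k^2<v$, the lemma follows from \eqref{eqn:xi} and the bound $|\xi(0)-k|\le C|k|^3$ proved above.

Suppose $k^2\ge v$. For $s\in[s_k,0]$, Lemma \ref{lem:jost}, \eqref{eqn:tails} and \eqref{eqn:phitail} give
$$|\xi(s)|\le\psi(s)/\phi(s)\le Ce^{3|s|^{3/2}}\le Ce^{Ck^2\sqrt{|s|}}.$$
By \eqref{eqn:xi}, the bound $|\xi(s)|\le Ce^{Ck^2\sqrt{|s|}}$ extends to all $s\le0$. This suffices because $1+|k|\le C|k|^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Insert \eqref{eqn:B} and \eqref{eqn:D} into the definition of $N$. This gives
$$\tr N=\int_{2u+\ii\R}\frac{dw}{2\pi\ii}\,e^{\frac13w^3-uw^2}\int_\R\frac{dk}\pi\,e^{-uk^2}\prod_{i=1}^2\langle e_w,G_{s_i}\sigma_k\rangle_{s_i}.$$
Apply Lemma \ref{lem:T} to the pairings. Lemma \ref{lem:jost} justifies Fubini's theorem, and we obtain
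\begin{equation}\label{eqn:trace}
\tr N=\int_{s_1}^\infty\!\int_{s_2}^\infty\widehat B(r_1,r_2)\,\widehat D(r_1,r_2)\,dr_2\,dr_1,
\end{equation}
where
$$\widehat B=\int_{2u+\ii\R}\frac{dw}{2\pi\ii}\,e^{\frac13w^3-uw^2}\Psi(r_1,w)\Psi(r_2,w),\qquad
\widehat D=\int_\R\frac{dk}\pi\,e^{-uk^2}\Phi(r_1,k)\Phi(r_2,k).$$

For levels at least $-3u$, the exponential in Lemma \ref{lem:Phi} is at most $e^{uk^2/4}$. Gaussian integration then shows
that, for $r_1,r_2\ge-3u$,
\begin{equation}\label{eqn:Dhat}
\widehat D=\frac{\phi(r_1)\phi(r_2)}{2\sqrt\pi\,u^{3/2}}
\Big[1+O\Big(\frac{\omega(r_1)+\omega(r_2)}u+\frac{\omega(r_1)\omega(r_2)}{u^2}\Big)\Big].
\end{equation}
By \eqref{eqn:saddle}, we may write
$$\widehat B=\frac{e^{-\frac43u^3-2u(r_1+r_2)}}{2\sqrt{\pi u}}\,H,\qquad
H=\sqrt{\frac u\pi}\int_\R e^{-u\theta^2-\frac\ii3\theta^3-\ii\theta(r_1+r_2)}\prod_{i=1}^2\mu(r_i,2u+\ii\theta)\,d\theta .$$
Lemma \ref{lem:jost} gives $|H|\le e^{(p(r_1)+p(r_2))/u}$ for all $r_1,r_2$. For $r_1,r_2\ge-L\sqrt u$, the same lemma and
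$e^{-\ii\theta^3/3}=1+O(|\theta|^3)$ give
\begin{equation}\label{eqn:H}
H=\exp\Big\{\frac{p(r_1)+p(r_2)}{2u}-\frac{(r_1+r_2)^2}{4u}\Big\}+O(u^{-3/2}).
\end{equation}

We first record an upper bound. Put $g_u(r)=(1+r_+^2)\,\phi(r)\,e^{-2ur+p(r)/u}$. For $r_1,r_2\ge-3u$, the estimates above show that
$|\widehat B\widehat D|\le Cu^{-2}e^{-\frac43u^3}g_u(r_1)g_u(r_2)$. Since $p$ is decreasing, \eqref{eqn:logder} implies that
$(\log g_u)'\le-u$ on $[-3u,\infty)$. Therefore
\begin{equation}\label{eqn:upper}
|\tr N|\le Cu^{-4}e^{-\frac43u^3}g_u(s_1)g_u(s_2)\qquad\text{for } s_1,s_2\ge-3u .
\end{equation}
The part of \eqref{eqn:trace} where some $r_i>s_i+1$ obeys the same bound with an extra factor $e^{-u}$.

Now let $s_1,s_2\in[-L\sqrt u,L]$. Then $g_u(s_i)\le C\phi(s_i)e^{-2us_i}$, so that part is negligible. For $r_i\in[s_i,s_i+1]$,
\eqref{eqn:V} gives $p(r_i)=r_i^2+O(u\delta)$, and \eqref{eqn:H} becomes $H=e^{(r_1-r_2)^2/4u}(1+O(\delta))$. Write
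$\rho=(r_1-s_1)+(r_2-s_2)$. By \eqref{eqn:logder} and \eqref{eqn:Dhat},
$$\widehat B\widehat D=\frac{\phi(s_1)\phi(s_2)}{4\pi u^2}\,e^{-\frac43u^3-2u(s_1+s_2)+\frac{(s_1-s_2)^2}{4u}}\;
e^{-2u\rho(1+O(\delta))}\big(1+O(\delta)\big).$$
The last two factors integrate over the unit square to $(1+O(\delta))/4u^2$. So $\tr N$ has the asymptotics on the right
side of Theorem \ref{thm:2}. In this range $F(s_1)F(s_2)\tr N\ge e^{-\frac43u^3-Cu^{3/2}}$, which makes the remainder in
\eqref{eqn:rem} negligible as well.
\end{proof}

\section{Covariance and mixing: proofs of Theorems \ref{thm:1} and \ref{thm:3}}

Section \ref{sec:thm1} integrates Theorem \ref{thm:2} over the levels. Section \ref{sec:thm3} supplies the upper bound on the
mixing coefficients.

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:thm1}
Hoeffding's identity states that the covariance equals $\iint_{\R^2}\Delta_u$. By the Cauchy-Schwarz inequality,
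$|\Delta_u|\le\prod_i\sqrt{F(s_i)(1-F(s_i))}$. So, by \eqref{eqn:tails}, the region where some $s_i<-3u$ contributes
$O(e^{-4u^3})$. On $[-3u,\infty)^2$ the remainder in \eqref{eqn:rem} integrates to at most $e^{-\frac83u^3+Cu^2}$.
It remains to integrate $F(s_1)F(s_2)\tr N$ over this quadrant.

Let
$$\lambda=2u,\qquad I=\{s:|s+\sqrt\lambda|\le\lambda^{-1/8}\},\qquad Z=\int_IF(s)\phi(s)e^{-\lambda s}\,ds .$$
By \eqref{eqn:tails} and \eqref{eqn:phitail},
$$F(-r)\phi(-r)=c_0\,r^{-9/16}e^{-\frac13r^3-2r^{3/2}}\big(1+O(r^{-3/2})\big),\qquad c_0=2^{-67/24}e^{\zeta'(-1)/2}.$$
Substitute $-s=r=\sqrt\lambda+\lambda^{-1/4}z$, so that $I$ becomes $|z|\le\lambda^{1/8}$. On $I$,
$$\lambda r-\tfrac13r^3-2r^{3/2}=\tfrac23\lambda^{3/2}-2\lambda^{3/4}-z^2-3z+O\big(\lambda^{-3/4}(1+|z|^3)\big).$$
Since $\int_\R e^{-z^2-3z}dz=\sqrt\pi\,e^{9/4}$, it follows that
\begin{equation}\label{eqn:Z}
Z=c_0\sqrt\pi\,e^{9/4}\,\lambda^{-17/32}\,e^{\frac23\lambda^{3/2}-2\lambda^{3/4}}\big(1+O(\lambda^{-3/4})\big).
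\end{equation}

To control the other levels, note that for every $r\ge0$,
$$\lambda r-\tfrac13r^3-\tfrac23\lambda^{3/2}=-\tfrac13(r-\sqrt\lambda)^2(r+2\sqrt\lambda)\le-\tfrac23z^2 .$$
Moreover, $2r^{3/2}\ge2\lambda^{3/4}+3z$ by convexity, and $p(-r)/u\le C+Cu^{-3/2}z^2$. The integral of $Fg_u$ over $s\ge0$ is
bounded. Hence
$$\int_IFg_u\le CZ\qquad\text{and}\qquad\int_{[-3u,\infty)\setminus I}Fg_u\le e^{-cu^{1/4}}Z .$$
Use \eqref{eqn:upper} outside $I\times I$. On $I\times I$ use Theorem \ref{thm:2} with $L=2$, noting that there
$\delta=O(u^{-3/4})$ and $(s_1-s_2)^2/4u=O(1/u)$. The result is
$$\Cov\big(\A_1(0),\A_1(u)\big)=\frac{e^{-\frac43u^3}}{\pi\lambda^4}\,Z^2\,\big(1+O(u^{-3/4})\big).$$
Inserting \eqref{eqn:Z} proves the theorem with $\kappa=c_0^2e^{9/2}$. \qed

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:thm3}
Theorem \ref{thm:2} gives $\beta(u)\ge\alpha(u)\ge\Delta_u(0,0)\ge cu^{-4}e^{-\frac43u^3}$. We must bound $\beta(u)$ from above.

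\paragraph{\textbf{The directed landscape}}
Let $\cL(x,s;y,t)$ be the directed landscape. We use the following properties from \cite{DOV}.
\begin{itemize}
\item It is continuous, independent over disjoint time intervals, and invariant under translations and KPZ scaling. For $r<s<t$,
$$\cL(x,r;y,t)=\max_z\,\{\cL(x,r;z,s)+\cL(z,s;y,t)\}.$$
\item The field $\cL(x,0;y,\tau)+(x-y)^2/\tau$ is stationary in $(x,y)\in\R^2$. Its marginal law is that of $\tau^{1/3}$ times a GUE
Tracy-Widom variable.
\item The quadrangle inequality holds: $(x,y)\mapsto\cL(x,s;y,t)$ is supermodular.
\item The geodesic $\pi$ from $(0,0)$ to $(0,1)$ is almost surely unique, and $\pr{\max|\pi|\ge d}\le Ce^{-cd^3}$.
\end{itemize}
By \cite{MQR, NQR}, the process $\h(y)=\sup_x\cL(x,0;y,1)$ has the law of $2^{1/3}\A_1(2^{-2/3}y)$.

For random elements $X$ and $Y$, let $\nu(X,Y)$ be their joint law minus the product of their laws, and let $\|\nu\|$ be the
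supremum of $|\nu(U)|$ over measurable sets $U$. Put $\ell=2^{2/3}u$. From now on, $X$ and $Y$ are the restrictions of $\h$ to the
rational points of $(-\infty,0]$ and $[\ell,\infty)$. Our goal is to show that
$$\beta(u)=\|\nu(X,Y)\|\le e^{-\ell^3/3+o(\ell^3)}.$$

\begin{lem}\label{lem:sheet}
Let $\cL^-$ and $\cL^+$ be the restrictions of $\cL(\cdot,0;\cdot,\tau)$ to $(-\infty,a]^2$ and $[a+d,\infty)^2$, where $d>0$. Then
$\|\nu(\cL^-,\cL^+)\|\le C_1e^{-c_1d^3/\tau^2}$ for absolute constants $C_1,c_1>0$.
\end{lem}

\begin{proof}
We may assume that $a=0$ and $\tau=1$, and it is enough to consider finitely many values of $\cL^\pm$. By \cite{DV}, rescaled
Poisson last passage percolation converges in law to $\cL$, together with its geodesics between fixed points.

In the Poisson model, suppose that a chosen geodesic from $(0,0)$ to $(0,1)$ stays to the left of the line $x=d/2$. Its pointwise minimum
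with a geodesic from $(x,0)$ to $(y,1)$, where $x,y\le0$, is again a geodesic between the latter points. So these passage times
are unchanged when the Poisson points to the right of the line are deleted. The symmetric statement holds for $x,y\ge d$.
The points on the two sides are independent. Hence, in the Poisson model, $\|\nu\|$ is at most four times the probability that the
chosen geodesic reaches the line. The upper limit of this probability is at most $\pr{\max|\pi|\ge d/2}$. The lemma follows because
total variation distance is lower semicontinuous under weak convergence.
\end{proof}

Fix an integer $m\ge10$, and then an integer $n\ge m$ with $c_1n^2\ge6m^3$. Put $d=\ell/m$. Constants and $o(\cdot)$ terms may now
depend on $m$ and $n$. Cut time into $n$ slabs and set $\cL_j(x,y)=\cL(x,\frac{j-1}n;y,\frac jn)$. For one slab and a gap of width $d$,
the bound in Lemma \ref{lem:sheet} is at most $\eta=C_1e^{-6\ell^3}$.

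A \emph{chain} is a vector $z=(z_0,\dots,z_n)\in\R^{n+1}$. Its weight and energy are
$$W(z)=\sum_{j=1}^n\cL_j(z_{j-1},z_j)\qquad\text{and}\qquad Q(z)=n\sum_{j=1}^n(z_j-z_{j-1})^2 .$$
Thus $\h(y)=\sup\{W(z):z_n=y\}$. For $a,b\in[0,\ell]$ define the events
\begin{align*}
E_a&=\{\text{some chain has } z_n=0,\ \max z>a\text{ and } W(z)>-\ell^{3/2}\},\\
E'_b&=\{\text{some chain has } z_n=\ell,\ \min z<b\text{ and } W(z)>-\ell^{3/2}\}.
\end{align*}

\begin{lem}\label{lem:chains}
Let $0\le a\le\ell-2d$. Each of the quantities
$$\pr{E_{\ell-d}},\qquad\pr{E'_d},\qquad\pr{E_a}\pr{E'_{a+2d}},\qquad\pr{E_a\cap E'_{a+2d}}$$
is at most $\exp\{-(\frac13-\frac3m)\ell^3+o(\ell^3)\}$.
\end{lem}

\begin{proof}
For integers $i$ and $i'$, let $\Xi_j(i,i')$ be the maximum of $\cL_j(x,y)+n(x-y)^2$ over $[i,i+1]\times[i',i'+1]$. These variables all have
the law of $\Xi=\Xi_1(0,0)$. We claim that
\begin{equation}\label{eqn:mgf}
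\log\E{e^{\lambda\Xi}}\le\frac{\lambda^3}{12n}+o(\lambda^3)\qquad\text{as }\lambda\to\infty .
\end{equation}
Let $(x^*,y^*)$ be a measurably chosen maximizer for $\Xi$, and let $t>0$. Then
$$\cL(0,-t;0,\tfrac1n+t)\ge\cL(0,-t;x^*,0)+\Xi-n+\cL(y^*,\tfrac1n;0,\tfrac1n+t).$$
Given $\cL_1$, the two outer terms have conditional means at least $-C_t$. By Jensen's inequality,
$\E{e^{\lambda\Xi}}\le e^{(2C_t+n)\lambda}\,\E{e^{\lambda\cL(0,-t;0,1/n+t)}}$. The upper tail of the GUE Tracy-Widom law is at most
$Ce^{-\frac43x^{3/2}}$, so the last expectation is at most $\exp\{(\frac1n+2t)\frac{\lambda^3}{12}+o(\lambda^3)\}$. Letting $t\to0$ proves
\eqref{eqn:mgf}.

The \emph{cell} of a chain $z$ is the integer vector $\iota=(\lfloor z_j\rfloor)_j$. With $\Xi(\iota)=\sum_j\Xi_j(\iota_{j-1},\iota_j)$ we have
$W(z)\le\Xi(\iota)-Q(z)$. Let $Q(\iota)$ be the infimum of $Q$ over the cell. Since $|z_j-z_{j-1}|\ge|\iota_j-\iota_{j-1}|-1$, the sum
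over all cells with a given last coordinate satisfies
\begin{equation}\label{eqn:entropy}
\sum_\iota e^{-Q(\iota)}\le C .
\end{equation}

A chain that realizes $E_a$ has $Q(z)\ge a^2$. Its cell therefore satisfies
$\ell\,\Xi(\iota)\ge(\ell-1)a^2+Q(\iota)-\ell^{5/2}$. Markov's inequality, independence of the slabs, \eqref{eqn:mgf} and
\eqref{eqn:entropy} give, for all $a\in[0,\ell]$,
$$\pr{E_a}\le\exp\big\{-\ell a^2+\tfrac1{12}\ell^3+o(\ell^3)\big\}.$$
The same bound holds for $E'_{\ell-a}$. Since $a^2+(\ell-a-2d)^2\ge(\ell-2d)^2/2$, the first three estimates follow.

For the fourth, let $z$ and $z'$ realize $E_a$ and $E'_{a+2d}$, with cells $\iota$ and $\iota'$. Call slab $j$ \emph{separated} if
$\max\{\iota_{j-1},\iota_j\}+1+d\le\min\{\iota'_{j-1},\iota'_j\}$. Let $J$ be the last slab that is not separated, with $J=1$ if
all slabs are separated. Put $\tau=(n-J+1)/n$. Both $J$ and $\tau$ depend only on the cells.

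There are indices $i,i'\ge J-1$ with $z'_{i'}-z_i<2d$. If slab $J$ is not separated, this holds because $d+2\le2d$.
Otherwise $J=1$, and it holds because $\max z>a$ and $\min z'<a+2d$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:energy}
Q(z)+Q(z')\ge\frac{z_i^2+(\ell-z'_{i'})^2}{\tau}\ge\frac{(\ell-2d)^2}{2\tau}.
\end{equation}

Fix the two cells, and let $\Xi_j$ and $\Xi'_j$ be their variables in slab $j$. In any slab,
$\E{e^{\ell(\Xi_j+\Xi'_j)}}\le\E{e^{2\ell\Xi}}$. In a separated slab, Lemma \ref{lem:sheet} couples $(\Xi_j,\Xi_j')$ to an independent
pair outside an event of probability at most $\eta$. Hence
$$\E{e^{\ell(\Xi_j+\Xi'_j)}}\le\E{e^{\ell\Xi}}^2+\Big(\eta\,\E{e^{4\ell\Xi}}\Big)^{1/2},$$
and the last term tends to zero by \eqref{eqn:mgf}. Multiplying over the slabs,
$$\log\E{e^{\ell(\Xi(\iota)+\Xi(\iota'))}}\le\frac{8J+2(n-J)}{12n}\,\ell^3+o(\ell^3)
=\Big(\frac23-\frac\tau2+\frac1{2n}\Big)\ell^3+o(\ell^3),$$
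uniformly over the cells. Apply Markov's inequality as before, now with \eqref{eqn:energy}, and sum over pairs of cells using
\eqref{eqn:entropy}. This gives
$$\ell^{-3}\log\pr{E_a\cap E'_{a+2d}}\le\max_{\tau>0}\Big\{\frac23+\frac1{2n}-\frac\tau2-\frac{(1-2/m)^2}{2\tau}\Big\}+o(1)
=-\frac13+\frac2m+\frac1{2n}+o(1).$$
The estimate follows since $n\ge m$.
\end{proof}

We now confine the chains by walls. For $a,b\in[0,\ell]$, define $X_a$ like $X$ but using only chains with $\max z\le a$. Define $Y_b$
like $Y$ but using only chains with $\min z\ge b$. Lemma \ref{lem:sheet} and independence of the slabs imply that
\begin{equation}\label{eqn:walls}
\|\nu(X_a,Y_b)\|\le n\eta\qquad\text{whenever } b\ge a+d .
\end{equation}

Suppose that $X_a\ne X$. Then some chain $z$ ending at a point $y\le0$ has $W(z)>X_a(y)$, and so $\max z>a$. Let $\mathbf 0$ be the zero
chain. The quadrangle inequality gives
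$$W(z\vee\mathbf 0)+W(z\wedge\mathbf 0)\ge W(z)+W(\mathbf 0).$$
Since $W(z\wedge\mathbf 0)\le X_a(y)$, we get $W(z\vee\mathbf 0)>W(\mathbf 0)$. So the chain $z\vee\mathbf 0$ realizes $E_a$, unless
$W(\mathbf 0)<-\ell^{3/2}$. The latter event has probability at most $Ce^{-c\ell^{9/2}}$, by the cubic lower tail of the Tracy-Widom law.
The same reasoning applies to $Y_b$. Outside an event of this negligible probability,
\begin{equation}\label{eqn:incl}
\{X_a\ne X\}\subset E_a\qquad\text{and}\qquad\{Y_b\ne Y\}\subset E'_b .
\end{equation}

A single wall in the middle would give only half of the exponent, because it is enough for one chain to cross it. Instead we move the
wall across the gap in steps:
$$\nu(X,Y)=\nu(X_0,Y)+\sum_{k=1}^{m-1}\big[\nu(X_{kd},Y)-\nu(X_{(k-1)d},Y)\big]+\big[\nu(X,Y)-\nu(X_{\ell-d},Y)\big].$$
The first term has norm at most $n\eta+2\pr{Y_d\ne Y}$. The last has norm at most $2\pr{X_{\ell-d}\ne X}$.

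In the $k$-th summand put $a=(k-1)d$ and $b=a+2d$. If $Y$ is replaced by $Y_b$, the summand has norm at most $2n\eta$ by
\eqref{eqn:walls}. To bound the cost of this replacement, observe that for any measurable set $U$ the double difference
$$\mathbf 1_U(X_{a+d},Y)-\mathbf 1_U(X_a,Y)-\mathbf 1_U(X_{a+d},Y_b)+\mathbf 1_U(X_a,Y_b)$$
vanishes unless both $X_a\ne X_{a+d}$ and $Y_b\ne Y$. The former implies $X_a\ne X$, since $X_a\le X_{a+d}\le X$. Take the expectation once
under the true law, and once with $(X_a,X_{a+d})$ independent of $(Y_b,Y)$. It follows that the $k$-th summand has norm at most
$$2n\eta+2\pr{X_a\ne X,\ Y_b\ne Y}+2\pr{X_a\ne X}\pr{Y_b\ne Y}.$$
By \eqref{eqn:incl} and Lemma \ref{lem:chains}, $\|\nu(X,Y)\|\le\exp\{-(\frac13-\frac3m)\ell^3+o(\ell^3)\}$. Since $m$ is arbitrary and
$\ell^3=4u^3$, Theorem \ref{thm:3} follows. \qed

\end{document}
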